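\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\newcommand{\df}{\operatorname{def}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Criticality of the Abelian Sandpile Model on Basilica Schreier Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matter and Nagnibeda showed that the Abelian sandpile model is critical on almost every orbital Schreier graph of the Basilica group, with exponent $1$ for the mass of avalanches. They also expressed this exponent, for a class of one-ended cacti, through the degree of growth.

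We give a short proof of both results which assumes only Dhar's basic theorem on finite sandpiles. A finite avalanche on a one-ended cactus is bounded by at most two edges, and this determines its shape. The geometry of the Schreier graph is read from the parities of the positions of the $1$'s in its root. In the Basilica case, every large mass $M$ that occurs has probability between $cM^{-1}(\log M)^{-3}$ and $2M^{-1}$.
\end{abstract}

\noindent\emph{\textbf{keywords:}} Abelian sandpile model, avalanche, critical exponent, cactus, Basilica group, Schreier graph.

\noindent\emph{\textbf{2020 Mathematics Subject Classification:}} Primary: 60K35; Secondary: 82C22, 20E08.

\section{Introduction}

The \emph{Abelian Sandpile Model} (ASM) goes back to Bak, Tang and Wiesenfeld \cite{BTW} and to Dhar \cite{Dh}; see \cite{MRZ}, \cite{Ja} for surveys. Chips lie on the vertices of a graph, and a vertex holding at least as many chips as its degree sends one along each of its edges. A chip added to a stationary configuration may set off an \textbf{avalanche}, whose \textbf{mass} is the number of vertices taking part. The model is called \textbf{critical} when the distribution of the mass follows a power law in the limit of large volume.

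Exponents are known rigorously in few cases. Among them are regular trees \cite{DM} and $\mathbb{Z}^d$ for $d\geq5$ \cite{Hu}, where the mean-field value appears, and certain hierarchical lattices \cite{CCC}. The first values different from the mean-field one were established by Matter and Nagnibeda \cite{MN}. Their main theorem says that the exponent is $1$ on almost every orbital Schreier graph of the \emph{Basilica group} \cite[Theorem 6.3.1]{MN}. These graphs are one-ended cacti, and for such graphs they also prove, under regularity assumptions, that the exponent is $2/\beta$, where $\beta$ measures growth \cite[Theorem 8.1.1]{MN}. (Numbers refer to the arXiv version of May 2011.)

The proof in \cite{MN}, the only one known to us, has three parts. The limiting distribution is obtained from the infinite-volume measure of Athreya and J\'arai \cite{AJ}. Avalanches of a given mass are then counted using the mass distribution on a cycle, with separate cases according to whether a cycle of length two is met. Finally, the description of the Schreier graphs in \cite{DDMN} encodes the root by a triple $(l,\{m_k\},\{t_k\})$, and the resulting sequence of cycle lengths is interpolated and inverted.

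In this paper we prove the two theorems (Theorems \ref{Main} and \ref{Growth}) without these steps. No limit measure is needed, because the probability of a given mass is eventually constant. The upper bound comes from inspecting the two edges that bound an avalanche, with no reference to how the avalanche got there (Lemma \ref{Shape}). The lower bound comes from a one-step inequality for the probability that exactly one chip crosses a cut vertex. The cactus structure of the Schreier graph is given by a single operation on binary words: erase the $1$'s that precede the first change of parity (Proposition \ref{Geometry}).

Several ingredients are due to others, and we reprove them in the form we need. The description of recurrent configurations block by block, the passive role of the branches hanging from a cycle, and the rule for the number of chips crossing a cycle (Lemmas \ref{Holes} and \ref{Cross}, and property $(\ast)$) come from \cite[Subsections 2.3 and 2.4]{MN}, which builds on \cite{RS} for a single cycle. The same count of chips is studied as a Markov chain on the Vicsek graph in \cite{HKS}. The shape in Lemma \ref{Shape} is implicit in \cite{MN} when one chip enters the cycle, and examining the boundary of the fired set goes back to \cite{DM}. The lengths of the Basilica cycles and the sizes of the branches were found in \cite{DDMN} and \cite{MN} by substitution rules.

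Section \ref{ASM} recalls the model and proves the estimate on cacti. Section \ref{Basilica} describes the Schreier graphs, and Section \ref{Av} proves the main theorem. Section \ref{Last} deduces the relation with growth.

\section{Abelian Sandpile Model}\label{ASM}

\subsection{Chip-firing and burning}

Let $H$ be a finite connected multigraph with a non-empty set of \textbf{dissipative} vertices, which absorb chips and never fire. A \textbf{configuration} $\eta$ puts $\eta(v)\geq0$ chips on each other vertex $v$. We describe it by the \textbf{deficits}
\[
\df(v):=\deg(v)-1-\eta(v).
\]
A vertex of negative deficit may \textbf{fire}, sending one chip along each incident edge. A configuration is \textbf{stable} if no vertex can fire. A loop counts twice in the degree and returns its chips, so it has no effect on the evolution of deficits.

Adding a chip at a random vertex and stabilizing defines a Markov chain on stable configurations. Its stationary measure is uniform on its \textbf{recurrent} configurations. We use the following standard facts.

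\begin{thm}[Dhar \cite{Dh}; see also \cite{MRZ}, \cite{Ja}]\label{Dhar}\hfill
\begin{enumerate}[(i)]
\item The outcome of stabilization, and the number of firings of each vertex, do not depend on the order of firings.
\item Adding chips to a recurrent configuration and stabilizing gives a recurrent configuration.
\item Declare the dissipative vertices burnt, and burn a vertex $v$ as soon as more than $\df(v)$ edges join it to burnt vertices. A stable configuration is recurrent if and only if all vertices burn. In that case, sending one chip along each edge out of the dissipative vertices makes every other vertex fire exactly once and restores the configuration.
\end{enumerate}
\end{thm}

\subsection{Avalanches on rooted graphs}

Let $(\Gamma,o)$ be an infinite, connected, locally finite rooted graph, and $U$ a finite set of its vertices. We say that $H$ \textbf{agrees with $\Gamma$ on $U$} if $H$ contains a given copy of the edges incident to $U$, and the vertices of $U$ are non-dissipative in $H$ and have no other edges there. A sequence $\{H_N\}$ \textbf{approximates} $\Gamma$ if, for each finite $U$, this holds for all large $N$. An exhaustion with dissipative internal boundary, as used in \cite{MN}, is an example.

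Add a chip at $o$ to a uniform recurrent configuration on $H_N$ and stabilize. Let $A$ be the set of vertices that fire. It is either empty, or connected and containing $o$. Put
\[
L(M):=\lim_{N\to\infty}\PP(|A|=M).
\]

\begin{defi}
A mass $M$ is attained if $L(M)>0$. The ASM on $(\Gamma,o)$ is critical with exponent $\delta>0$ if $L(M)=M^{-\delta+o(1)}$ as $M\to\infty$ through attained masses.
\end{defi}

This is \cite[Definition 2.2.2]{MN}, together with the convention made there of disregarding masses that do not occur.

\subsection{Recurrent configurations on cacti}

From now on $\Gamma$ is a one-ended \textbf{cactus}: loops aside, each of its blocks is a single edge or a cycle of length at least two. We write $|C|$ for the number of edges of a block $C$.

One vertex of $C$, its \textbf{top}, separates the others from infinity. The others are its \textbf{lower} vertices. Each vertex $v$ is lower in exactly one block. Let $D(v)$ be the subgraph spanned by $v$ and the finite components of $\Gamma-v$, and let $|D(v)|$ be its number of vertices. Put $D'(v):=D(v)\setminus\{v\}$.

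\begin{lem}\label{Holes}
Suppose that $H$ agrees with $\Gamma$ on $D'(p)$. Then the restriction to $D'(p)$ of a uniform recurrent configuration on $H$ is uniform among the stable configurations with the following property: the total deficit of the lower vertices is at most $1$ on each cycle of $D(p)$, and is $0$ on each single-edge block of $D(p)$.
\end{lem}

\begin{proof}
A vertex burns only after one of its neighbours. Hence the lower vertices of a block $C$ burn after its top, and each of them, $v$, burns before $D'(v)$, so by means of the edges of $C$ alone.

On a cycle, the fire advances from the top along both sides through vertices of deficit $0$. It consumes the cycle exactly when there is no other lower vertex, or just one and of deficit $1$. It crosses a single edge exactly when the lower vertex has deficit $0$.

Finally, $D'(p)$ burns only after $p$, so it has no influence on the burning of the rest of $H$. The set of recurrent configurations is therefore a product, with the stated set as one factor.
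\end{proof}

A lower vertex of deficit $1$ is the \textbf{hole} of its cycle. Label each cycle $C$ cyclically by $\mathbb{Z}/|C|\mathbb{Z}$, giving the top the label $0$. The \textbf{state} $h(C)$ of a block is the label of its hole, or $0$ if it has none. Lemma \ref{Holes} says that \emph{the states are independent, and $h(C)$ is uniform on $|C|$ values}.

Call a configuration on $D'(v)$ recurrent if it is recurrent on $D(v)$ with $v$ dissipative. By Lemma \ref{Holes}, a recurrent configuration on $H$ restricts to such a configuration. Theorem \ref{Dhar}(iii) gives the following property.
\begin{itemize}
\item[$(\ast)$] If the configuration on $D'(v)$ is recurrent, a firing of $v$ can be followed by one firing of each vertex of $D'(v)$. The net effect is only that $v$ passes one chip along each of its edges in the block where it is lower.
\end{itemize}

\subsection{Avalanches on cacti}\label{Cacti}

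Put $p_0:=o$. For $j\geq1$, let $C_j$ be the block in which $p_{j-1}$ is lower, and let $p_j$ be its top. The subgraphs $D(p_j)$ increase to $\Gamma$. Write
\[
n_j:=|C_j|,\qquad d_j:=|D(p_j)|,\qquad h_j:=h(C_j).
\]
When $C_j$ is a cycle, let $k_j\neq0$ be the label of $p_{j-1}$ on it.

\begin{thm}\label{Cactus}
Let $M\geq d_0$, and define $i$ by $d_{i-1}\leq M<d_i$. Then $L(M)$ exists, is the same for all approximating sequences, and satisfies
\[
L(M)\leq\frac{2}{n_in_{i+1}}.
\]
If the sum of $1/n_j$ over those $C_j$ that are cycles is finite, then there is $c>0$ such that, for all large attained $M$,
\[
L(M)\geq\frac{c}{n_in_{i+1}}.
\]
\end{thm}

We work in a graph $H$ that agrees with $\Gamma$ on $D'(p_{i+1})$. Deficits and states are those of the initial configuration unless we say otherwise.

To \textbf{freeze} a vertex is to postpone its firings until all other vertices are stable. For $j\leq i$, let $t_j$ be the number of chips that $p_j$ receives while frozen, so that $t_0=1$. This number depends only on the configuration on $D'(p_j)$. By Theorem \ref{Dhar}(i), $p_j\in A$ if and only if $t_j>\df(p_j)$. Moreover,
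\begin{equation}\label{closed}
v\in A\cap D(p_i)\quad\Longrightarrow\quad D(v)\subset A.
\end{equation}
Indeed, stabilizing with $v$ frozen leaves a recurrent configuration on $D'(v)$, by Theorem \ref{Dhar}(ii), and then $(\ast)$ applies to the first firing of $v$.

Call a state $h$ of $C_j$ \textbf{good} if $C_j$ is a single edge, or if it is a cycle and $h\notin\{0,k_j\}$. For good $h$, delete $p_j$ and the hole (if any) from $C_j$. Let $S_j(h)$ be the union of the $D(v)$ over the vertices $v$ in the component of $p_{j-1}$ that remains.

\begin{lem}\label{Shape}
If $p_{i-1}\in A$ and $p_i\notin A$, then $h_i$ is good, $A=S_i(h_i)$, $t_i=1$, and $p_i$ is the hole of $C_{i+1}$.
\end{lem}

\begin{proof}
Since $A$ is connected, $I:=A\cap C_i$ is a path through $p_{i-1}$. By \eqref{closed}, $A$ is the union of the $D(v)$ with $v\in I$.

Every edge of $C_i$ leaving $I$ brings a chip to a vertex that does not fire, and such a vertex receives no more chips than its deficit. The only vertices of $C_i$ that can have positive deficit are its hole and $p_i$, and each has deficit at most $1$.

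If $C_i$ is a cycle, two edges leave $I$, so one must end at the hole and the other at $p_i$. If $C_i$ is a single edge, it ends at $p_i$. In both cases $p_i$ has deficit $1$ and receives exactly one chip.
\end{proof}

\begin{lem}\label{Cross}
If $C_j$ is a single edge, then $t_j=t_{j-1}$. If it is a cycle, then
\[
t_j=t_{j-1}+\one[h_j=0]-\one[h_j=t_{j-1}k_j],
\]
the conditions being read modulo $n_j$.
\end{lem}

\begin{proof}
First stabilize with $p_{j-1}$ frozen. This adds $t_{j-1}$ chips to $p_{j-1}$ and leaves a recurrent configuration on $D'(v)$ for every lower vertex $v$ of $C_j$. By $(\ast)$ we may continue as if $C_j$ were the whole graph, with $p_j$ dissipative. A single edge then passes all the chips on.

On a cycle, firing preserves $\sum_{x\neq0}x\df(x)$ modulo $n_j$, and this sum equals $h_j-t_{j-1}k_j$ once the chips are added. The final configuration is recurrent, so its state is $h_j-t_{j-1}k_j$. Conservation of chips gives $t_j=t_{j-1}+\one[h_j\neq t_{j-1}k_j]-\one[h_j\neq0]$.
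\end{proof}

\begin{proof}[Proof of Theorem \ref{Cactus}]
If $p_j\in A$, then $|A|\geq d_j$ by \eqref{closed}. If $p_j\notin A$, then $A\subset D'(p_j)$ and $|A|<d_j$. Thus $|A|=M$ forces $p_{i-1}\in A$ and $p_i\notin A$. In particular, the event $|A|=M$ is decided by the configuration on $D(p_i)$. By Lemma \ref{Holes} its probability does not depend on $H$, and so equals $L(M)$.

\emph{Upper bound.} The set $S_i(h)$ grows strictly as the hole moves away from $p_{i-1}$ along either side of $C_i$. So at most two good states have $|S_i(h)|=M$. By Lemma \ref{Shape}, the event $|A|=M$ leaves at most two values for $h_i$ and one for $h_{i+1}$.

\emph{Lower bound.} Put $q_j:=\PP(t_j=1)$. By Lemma \ref{Cross}, if $t_{j-1}=1$ and $h_j$ is good, then $t_j=1$. As $h_j$ is independent of $t_{j-1}$,
\begin{equation}\label{step}
q_j\geq\Big(1-\frac{2}{n_j}\Big)q_{j-1}\ \text{ for a cycle},\qquad q_j=q_{j-1}\ \text{ for a single edge}.
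\end{equation}

Let $h$ be a good state of $C_i$, and let $C_{i+1}$ be a cycle. Suppose that $t_{i-1}=1$, $h_i=h$ and $h_{i+1}=k_{i+1}$. Then $p_{i-1}$, which is not a hole, fires. The vertex $p_i$, which is a hole and has $t_i=1$, does not. So $A=S_i(h)$ by Lemma \ref{Shape}. The three conditions are independent, whence
\begin{equation}\label{lower}
L(|S_i(h)|)\geq\frac{q_{i-1}}{n_in_{i+1}}.
\end{equation}

By Lemma \ref{Shape}, every attained $M$ has this form and also gives $q_i>0$. We may assume that there are infinitely many attained masses, since otherwise there is nothing to prove. By summability, only finitely many $C_j$ are cycles of length two, so $q_{j_0}>0$ for some $j_0$ beyond all of them. Summability and \eqref{step} now give $c:=\inf_{j\geq j_0}q_j>0$, and \eqref{lower} concludes the proof.
\end{proof}

The next lemma serves only to check that the statements about attained masses are not empty.

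\begin{lem}\label{Opposite}
If $C_j$ is a cycle on which $p_{j-1}$ is not opposite to $p_j$, that is $2k_j\neq0$, then $q_j>0$.
\end{lem}

\begin{proof}
Give each cycle $C_r$ with $r\leq j$ the state $2k_r$. By Lemma \ref{Cross}, on such a cycle $t_{r-1}\in\{1,2\}$ implies $t_r=1+\one[2k_r=0]$. Hence $t_j=1$.
\end{proof}

\begin{rem}\rm
Theorem \ref{Cactus} corresponds to \cite[Theorem 2.4.6]{MN}, where cycles of length two are left out of the series. The hypotheses differ only when infinitely many $C_j$ have length two, and the lower bound can then fail.

Take a chain of cycles of lengths $2,m,m,m$, repeated for $m=4,4^2,\dots$, with all $k_j=1$. Let $C_{i-2}$ have length $2$ and $C_i$ length $m$. By Lemma \ref{Cross}, $t_{i-2}$ is even, so $t_{i-1}=1$ requires $h_{i-1}=2$. With Lemma \ref{Opposite}, this gives $0<q_{i-1}\leq1/m$. The mass $M=|S_i(3)|$ requires $h_i=3$ and $t_i=1$, hence $t_{i-1}=1$. Thus $0<L(M)\leq m^{-3}$, while $n_in_{i+1}=m^2$. This situation does not arise in Theorems \ref{Main} and \ref{Growth}.
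\end{rem}

\section{Schreier Graphs of the Basilica Group}\label{Basilica}

The \textbf{Basilica group} \cite{GZ} is generated by the transformations $a,b$ of binary words given by
\[
a(0w)=0\,b(w),\qquad a(1w)=1w,\qquad b(0w)=1\,a(w),\qquad b(1w)=0w.
\]
Join each word $w$ to $a(w)$ and to $b(w)$. On words of length $N$ this gives the connected graph $\Gamma_N$. On the orbit of an infinite word $\xi$ it gives the \textbf{orbital Schreier graph} $\Gamma_\xi$, which we root at $\xi$. We write $\xi_N$ for the prefix of length $N$, and $\lambda$ for the uniform measure on $\{0,1\}^\omega$.

Let $E_1$ be the set of words with infinitely many $1$'s in odd positions and infinitely many in even positions. Clearly $\lambda(E_1)=1$. We say that the odd positions \textbf{belong} to $b$ and the even positions to $a$.

\begin{lem}\label{Orbit}
Let $w\in E_1$ and $s\in\{a,b\}$. Let $m$ be the first position that carries a $1$ in $w$ and does not belong to $s$. Then the $s$-orbit of $w$ consists of the $2^{\lfloor m/2\rfloor}$ words obtained from $w$ by choosing freely the letters in the positions before $m$ that belong to $s$.
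\end{lem}

\begin{proof}
The $a$-orbit of $1u$ is a single point, which is the case $m=1$. The $a$-orbit of $0u$ consists of the words $0u'$ with $u'$ in the $b$-orbit of $u$. Since $b$ changes the first letter and $b^2(xu)=x\,a(u)$, the $b$-orbit of $xu$ consists of the words $0u'$ and $1u'$ with $u'$ in the $a$-orbit of $u$. Deleting the first letter exchanges the parities, so the claim follows by induction on $m$.
\end{proof}

In particular $E_1$ is invariant, and the orbits of $a$ and $b$ partition the edges of $\Gamma_\xi$ into cycles and loops.

Define the \textbf{level} $\ell(w)$ of a word as the position of its first $1$. The cycle in Lemma \ref{Orbit} has one vertex of level $m$, which we call its top, and its other vertices have smaller levels. Every $w\in E_1$ lies in one $a$-orbit and one $b$-orbit. It is a lower vertex in the orbit of the generator to which $\ell(w)$ belongs, and it is the top of the other orbit. Let $\pi(w)$ be the top of the former. Explicitly:
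\begin{quote}
$\pi(w)$ is obtained from $w$ by finding the first $1$ whose position has parity opposite to $\ell(w)$, and replacing all earlier letters by $0$.
\end{quote}
So the levels $l_j:=\ell(\pi^j(\xi))$ can be read from $\xi$. The first $1$ is at $l_0$, and $l_j$ is the first position after $l_{j-1}$ that has the opposite parity and carries a $1$.

\begin{prop}\label{Geometry}
Let $\xi\in E_1$. Then $\Gamma_\xi$ is a one-ended cactus and, in the notation of Subsection \ref{Cacti}, $p_j=\pi^j(\xi)$, every $C_j$ is a cycle, and
\[
n_j=2^{\lfloor l_j/2\rfloor},\qquad 2^{l_j-2}\leq d_j\leq2^{l_j-1}.
\]
The graphs $\Gamma_N$, with root $\xi_N$ and dissipative vertex $0^N$, approximate $(\Gamma_\xi,\xi)$.
\end{prop}

\begin{proof}
Consider the incidence graph between the vertices of $\Gamma_\xi$ and the $a$- and $b$-orbits with more than one point. Orient it from lower vertices to their cycles and from cycles to their tops. It is connected and one arrow leaves each node. There is no directed circuit, because $\pi$ raises the level. So it is a tree.

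If some iterate $\pi^r(u)$ equals $v$, then $u$ agrees with $v$ from position $m:=\ell(v)$ on. Hence at most $2^{m-1}$ vertices lead to $v$, and the tree has a single end, to which all arrows point. It follows that $\Gamma_\xi$ is a one-ended cactus with these cycles as blocks, that the two meanings of ``top'' coincide, and that the vertices of $D(v)$ are those leading to $v$. This gives $p_j$, $n_j$ and the upper bound on $d_j$.

For the lower bound we may assume $m\geq2$. Let $u$ be one of the $2^{m-2}$ words that agree with $v$ from position $m$ on and have a $1$ at $m-1$. Let $u'$ be its last iterate of level less than $m$. It still has $1$'s at $m-1$ and $m$. If $\ell(u')$ had the parity of $m$, then $\pi(u')$ would have level at most $m-1$, contrary to the choice of $u'$. So $\ell(u')$ has the other parity, and $\pi(u')=v$. Thus $u\in D(v)$.

Finally, taking prefixes of length $N$ commutes with $a$ and $b$. For $N\geq l_j$ it is injective on $D(p_j)$ and does not give $0^N$ there, since the words of $D(p_j)$ agree from position $l_j$ on and have a $1$ in that position. So $\Gamma_N$ agrees with $\Gamma_\xi$ on $D'(p_j)$.
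\end{proof}

The same argument covers the graphs used in \cite{MN}, which consist of $0^N$ and the component of $\xi_N$ in $\Gamma_N-0^N$.

\section{Criticality on the Basilica Schreier Graphs}\label{Av}

We can now prove the main result.

\begin{thm}\label{Main}
For $\lambda$-almost every $\xi$, infinitely many masses are attained on $(\Gamma_\xi,\xi)$, and there is $c=c(\xi)>0$ such that, for all large attained $M$,
\[
\frac{c}{M(\log M)^3}\leq L(M)\leq\frac2M.
\]
In particular, the ASM on $(\Gamma_\xi,\xi)$ is critical with exponent $1$.
\end{thm}

\begin{proof}
Let $\xi\in E_1$. Since $l_j\geq j+1$, we have $n_j\geq2^{j/2}$, and both parts of Theorem \ref{Cactus} apply. It remains to compare $n_in_{i+1}$ with $M$ when $d_{i-1}\leq M<d_i$.

Put $g_j:=l_j-l_{j-1}$ and $X_i:=2^{g_i+g_{i+1}/2}$. By Proposition \ref{Geometry},
\[
M<2^{l_i-1}\leq n_in_{i+1}\leq2^{(l_i+l_{i+1})/2}=2^{l_{i-1}}X_i\leq4MX_i.
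\]
The left side gives $L(M)\leq2/M$.

Under $\lambda$ the letters of $\xi$ are fair coin tosses and each $l_j$ is a stopping time. So the $g_j$ are independent, with $\lambda(g_j=2r-1)=2^{-r}$ for $r\geq1$. Hence $X_i^{2/5}$ has a finite mean that does not depend on $i$, and Markov's inequality gives $\lambda(X_i>i^3)=O(i^{-6/5})$. By the Borel--Cantelli lemma, almost surely $X_i\leq i^3$ for all large $i$. As $i\leq l_{i-1}\leq\log_2(4M)$, the lower bound follows.

We check last that infinitely many masses are attained. Almost surely $g_j>1$ for some $j$, and then $n_r\geq4$ for all $r\geq j$. By Lemma \ref{Orbit}, the prefixes of length $l_j-2$ of the words of $C_j$ form an orbit of size $n_j/2$ under the generator of $C_j$. So the vertex opposite to $p_j$ begins, like $p_j$, with $l_j-2$ zeros, and it is not $p_{j-1}$. Lemma \ref{Opposite} gives $q_j>0$. By \eqref{step} and \eqref{lower}, the mass $|S_i(h)|$ is attained for every $i>j$ and every good $h$.
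\end{proof}

The root $\xi_N$ is uniform in $\Gamma_N$, and $(\Gamma_N,\xi_N)$ converges locally to $(\Gamma_\xi,\xi)$ for $\xi\in E_1$ by Proposition \ref{Geometry}. The law of $(\Gamma_\xi,\xi)$ is therefore the random weak (Benjamini--Schramm) limit of $\{\Gamma_N\}$, and we recover \cite[Corollary 6.3.2]{MN}.

\begin{cor}
The ASM is critical with exponent $1$ on almost every rooted graph of the random weak limit of the Basilica Schreier graphs.
\end{cor}

\section{Growth and Critical Exponent}\label{Last}

We return to a general one-ended cactus $(\Gamma,o)$. Let $\beta$ and $\beta'$ be the upper and lower limits of $\log d_j/\log\Diam D(p_j)$. The following is \cite[Theorem 8.1.1]{MN}.

\begin{thm}\label{Growth}
Suppose that $\sum_{j:\,n_j>2}1/n_j<\infty$, that $\Diam D(p_j)=O(n_j)$, and that $\log d_{j-1}/\log d_j\to1$. Then, as $M\to\infty$ through attained masses,
\[
M^{-2/\beta'-o(1)}\leq L(M)\leq M^{-2/\beta+o(1)}.
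\]
In particular, if $\beta=\beta'<\infty$, the ASM is critical with exponent $2/\beta$.
\end{thm}

\begin{proof}
The diameters of the $D(p_j)$ tend to infinity, hence so do the $n_j$, and both parts of Theorem \ref{Cactus} apply. Since $\lfloor n_j/2\rfloor\leq\Diam D(p_j)=O(n_j)$, the ratio $\log n_j/\log\Diam D(p_j)$ tends to $1$. For $d_{i-1}\leq M<d_i$, both $\log d_i$ and $\log d_{i+1}$ are $(1+o(1))\log M$. So all limit points of $\log(n_in_{i+1})/\log M$ lie in $[2/\beta,2/\beta']$, and Theorem \ref{Cactus} gives the claim.
\end{proof}

\end{document}
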